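\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\HReg}{{\bf HReg}}
\newcommand{\HErg}{{\bf HErg}}

\begin{document}

\title[Stationary density of a kinetic diffusion from sampled positions]{Minimax estimation of the stationary density of a kinetic diffusion from sampled positions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
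The position of an ergodic kinetic diffusion in $\R^d\times\R^d$ is recorded at times $0,\Delta,\dots,T$, with Gaussian errors of variance $\delta^2\ge0$. The velocity is never observed, and the drift and diffusion coefficients are unknown. We determine the minimax rate for the stationary density of position and velocity at a point. The sampling scheme enters only through $\tau=\Delta+(\delta^2\Delta)^{1/4}$. When $\tau$ is below an explicit threshold, the rate is the same as for a continuous record of both coordinates. When $\tau$ is a negative power of $T$ above this threshold, the quadratic risk has exact order $(\tau/\log T)^{k_2}$, where $k_2$ is the smoothness in the velocity. For a fixed step $\Delta$, no estimator converges at any polynomial rate, even without measurement errors.
\end{abstract}

\maketitle

\section{Introduction}

A kinetic diffusion, or stochastic damping Hamiltonian system, describes a particle whose velocity $Y$ is driven by a Brownian motion and whose position $X$ is the integral of $Y$. Such models are fitted to data in mechanics, molecular dynamics and ecology. An experiment usually records only the position, at discrete times and with some error. We ask how well the stationary density $\pi$ of $Z=(X,Y)$ can be estimated from such a record.

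For a path observed continuously on $[0,T]$, much is known. The rate is parametric for scalar diffusions \cite{Kut}, and it is faster than the i.i.d.\ rate for multidimensional elliptic ones \cite{DR,AG1}. Delattre, Gloter and Yoshida \cite{DGY} treated the kinetic case in dimension $d=1$. Suppose that $\pi$ has smoothness $k_1$ in $x$ and $k_2$ in $y$. They proved that the quadratic risk at $(x_0,y_0)$ has order $T^{-2k_1/(2k_1+1/2)}$ if $y_0\ne0$ and $k_1\ge k_2/2$, and order $T^{-2k_1/(2k_1+2/3)}$ if $y_0=0$ and $k_1\ge k_2/3$. They also treated smaller $k_1$. Dexheimer and Strauch \cite{DS} extended the upper bounds to all dimensions.

Less is known for discrete data. The effect of sampling a fully observed elliptic diffusion is described in \cite{AG2}. For kinetic diffusions with hidden velocity, Cattiaux, Le\'on and Prieur \cite{CLP} replace $Y$ by a finite difference in a kernel estimator and prove a central limit theorem. Comte, Prieur and Samson \cite{CPS} bound the risk of this type of estimator and select its bandwidth. These results need a small sampling step. To our knowledge, no lower bound reflecting the loss of the velocity was available. It was therefore not known whether the restrictions on the step come from the method or from the problem.

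We answer this question in every dimension, for unknown drift and diffusion coefficients. Let $\Delta$ be the step, let $\delta\ge0$ be the noise level, and put $\tau=\Delta+(\delta^2\Delta)^{1/4}$. Assume that $k_2>1$, and that $k_1>k_2/2$ if $y_0\neq0$ or $k_1>k_2/3$ if $y_0=0$. Let $h_T^{2k_2}$ be the rate for continuous observation, recalled in \eqref{E:hT}. Theorems \ref{T:up1}--\ref{T:low} show that, for every $\varepsilon>0$, the minimax quadratic risk over the class of Definition \ref{D:class} satisfies
\begin{equation}\label{E:main}
\cR(T,\Delta,\delta)\asymp
\begin{cases}
h_T^{2k_2}&\text{if }\tau\le Ch_T^2,\\[2pt]
(\tau/\log T)^{k_2}&\text{if }T^{\varepsilon}h_T^2\le\tau\le T^{-\varepsilon}.
\end{cases}
\end{equation}
This gives the exact rate, including logarithms, whenever $\tau$ is a negative power of $T$. Take for instance $d=1$, $y_0\ne0$, $k_1=k_2=k$, $\delta=0$ and $\Delta\asymp T^{-\theta}$. If $\theta\ge4/(4k+1)$, the positions alone achieve the rate of \cite{DGY}. If $0<\theta<4/(4k+1)$, the risk is $(\Delta/\log T)^k$. If $\Delta$ is fixed, we show that the risk decreases more slowly than any power of $T$. In contrast, sampling both coordinates at a fixed step gives polynomial rates \cite{CPS}.

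The logarithm in \eqref{E:main} resembles that of Gaussian deconvolution \cite{CH,Fan}, but neither bound reduces to that problem. For the upper bound, the unknown coefficients act on the velocity between two observations, and their effect is as large as the signal to be recovered. We eliminate the drift by the stationarity equation, and the diffusion coefficient by comparing two window lengths. We also use two classical devices, pre-averaging \cite{JLMPV} and extrapolation in the time step \cite{TT}. For the lower bound we use oscillating alternatives, as in \cite{Fan}, and compute their drifts from their densities, as in \cite{DGY}. The likelihood of the positions is not explicit, and a linear approximation of it is not accurate enough. We show that every odd term of its expansion is negligible.

Three cases are not fully settled here. We do not treat smaller values of $k_1$. In the window between the two regimes of \eqref{E:main}, our bounds differ by at most a factor $(\log T)^{k_2}$. For fixed $\Delta$ we prove only the lower bound.

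Section \ref{S:model} contains the assumptions. The estimator and the upper bounds are in Section \ref{S:est}, and its bias and variance are studied in Section \ref{S:bv}. Section \ref{S:low} is devoted to the lower bound. Three elementary lemmas are proved in the Appendix.

\section{Kinetic system and mixing property}\label{S:model}

Let $B$ be a $d$-dimensional Brownian motion, and consider
\begin{equation}\label{E:sde}
\dd X_t=Y_t\dd t,\qquad \dd Y_t=b(Z_t)\dd t+\sigma(Z_t)\dd B_t .
\end{equation}
Put $a=\sigma\sigma^\top$. The generator is $L=y\cdot\nabla_x+b\cdot\nabla_y+\frac12a:\nabla_y^2$, and the semigroup is $(P_s)$. We write $\la z=1+|z|$, and we fix $R>1$ and a point $z_0=(x_0,y_0)$.

\medskip\noindent Assumption \HReg: we have $|b(0)|\le R$ and, for all $z,z'$,
\[
|b(z)-b(z')|\le R\la{z-z'},\quad |\sigma(z)-\sigma(z')|\le R|z-z'|^{1/R},\quad R^{-1}I\le a(z)\le RI .
\]
Assumption \HErg: there is a $\mathcal C^2$ function $\Psi$ with $\la z^2/R\le\Psi(z)\le R\la z^2$ and $L\Psi\le-\Psi/R+R$.
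\medskip

\begin{prop}\label{P:mix}
Under \HReg{} and \HErg, equation \eqref{E:sde} is weakly well posed and has a continuous transition density. For $0<s\le1$,
\begin{equation}\label{E:heat}
p_s(z,z')\le \frac C{s^{2d}}\exp\Big(-\frac1C\Big[\frac{|x'-\theta^x_s|^2}{s^3}+\frac{|y'-\theta^y_s|^2}{s}\Big]\Big),
\end{equation}
where $\theta_s$ is the flow of $\dot x=y$, $\dot y=\bar b(x,y)$ started at $z$, and $\bar b$ is a mollification of $b$. There is a unique stationary law. Its density satisfies $\pi\le C$ and $\pi(z_0)\ge1/C$, and
\begin{equation}\label{E:mix}
|P_sf(z)-\pi(f)|\le Ce^{-s/C}\la z^2\|f\|_\infty,\qquad s\ge0 .
\end{equation}
The constant $C$ depends only on $d$, $R$ and $z_0$.
\end{prop}

\begin{proof}
Well-posedness, \eqref{E:heat}, and the lower bound of the same form with $C$ and $1/C$ exchanged, are the two-sided estimates of \cite{CMPZ}. Thus $p_1$ is bounded, and it is bounded below on compact sets. By \HErg, $P_1\Psi\le e^{-1/R}\Psi+R$. Harris' theorem, in the quantitative form of \cite{HM}, gives a unique stationary law, the bound $\pi(\Psi)\le C$, and \eqref{E:mix}. The bounds on the density follow from $\pi=\pi P_1$.
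\end{proof}

From now on $Z$ is stationary, unless a starting point is specified. The data are
\[
O_i=X_{i\Delta}+\delta\xi_i,\qquad i=0,\dots,n,\qquad T=n\Delta,
\]
where $\delta\ge0$ is known and the $\xi_i$ are independent $N(0,I)$ vectors, independent of $Z$.

We fix the smoothness indices $k_1>0$ and $k=k_2>1$, and set
\[
\alpha=k_2/k_1,\qquad w=2\ \text{ if }y_0\ne0,\qquad w=3\ \text{ if }y_0=0 .
\]
\emph{We assume throughout that $\alpha<w$.} Let $\|z\|=|x|^{1/\alpha}+|y|$, $D_rz=(r^\alpha x,ry)$ and $Q=d(1+\alpha)$. The weighted degree of the monomial $x^{\gamma}y^{\gamma'}$ is $\alpha|\gamma|+|\gamma'|$.

\begin{defi}\label{D:class}
A function $f$ belongs to $\Lambda^s(R)$ if, for every $z$ with $\|z-z_0\|\le1$, there is a polynomial $P$ of weighted degree less than $s$, with coefficients bounded by $R$, such that $|f(z+\zeta)-P(\zeta)|\le R\|\zeta\|^s$ for $\|\zeta\|\le1$. The class $\Sigma$ consists of the pairs $(b,\sigma)$ that satisfy \HReg{} and \HErg{} and for which
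\[
\pi\in\Lambda^k(R),\qquad \sigma\in\Lambda^k(R),\qquad b\in\Lambda^{k-1}(R).
\]
\end{defi}

Thus $\pi$ has smoothness $k_1$ in $x$ and $k_2$ in $y$. Unlike \cite{DGY}, we also impose a matching smoothness on the coefficients, which now affect the law of the reconstructed velocity. The orders are those of the three terms $\nabla_y^2(a\pi)$, $\nabla_y^2\pi$ and $\operatorname{div}_y(b\pi)$ in the Fokker--Planck equation. The minimax risk is
\[
\cR(T,\Delta,\delta)=\inf_{\tilde\pi}\sup_{(b,\sigma)\in\Sigma}\E\big[(\tilde\pi(O_0,\dots,O_n)-\pi(z_0))^2\big].
\]
Let $\iota=1$ if $d=2$ and $\iota=0$ otherwise. Put
\begin{equation}\label{E:hT}
\nu=\begin{cases}\alpha(1-1/w)&\text{if }d=1,\\ \alpha d+d-2&\text{if }d\ge2,\end{cases}\qquad
\cV(r)=\frac{(\log 1/r)^\iota}{r^{\nu}},\qquad h_T=\Big(\frac{(\log T)^\iota}T\Big)^{\frac1{2k+\nu}} .
\end{equation}
Then $\cV(h_T)/T\asymp h_T^{2k}$. For $d=1$ this is the rate of \cite{DGY}. For $d\ge2$, $\cV$ agrees with the variance bounds of \cite{DS}.

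Below, $C$, $c$ and $\beta$ are positive constants that may change from line to line. They never depend on $T$, $\Delta$, $\delta$, on the tuning parameters $l,A,M$ of the estimator, or on $(b,\sigma)\in\Sigma$.

\section{Estimator and upper bounds}\label{S:est}

Recall that $\tau=\Delta+(\delta^2\Delta)^{1/4}$. Choose an integer $l$ with $l\Delta\ge\tau$. For $j\ge1$, form the local averages
\[
\bar O_{i,j}=\frac1{2l}\sum_{p=0}^{2l-1}O_{i+jp},\qquad
V_{i,j}=\frac1{l^2j\Delta}\sum_{p=0}^{l-1}\big(O_{i+j(p+l)}-O_{i+jp}\big).
\]
They use a time window of length $r_j^2=j(2l-1)\Delta$. We put $r=r_1$. In the absence of noise,
\[
V_{i,j}=\int_0^1Y_{i\Delta+sr_j^2}\,\omega(s)\dd s,\qquad
\omega(s)=\frac{2l-1}{l^2}\sum_{p=0}^{l-1}1_{\{p\le(2l-1)s\le p+l\}} .
\]
The probability density $\omega$ is bounded by $2$ and symmetric about $1/2$. Define $\Omega(s)=\int_s^1\omega$ and $v(s)=\int_0^s(1-\Omega)^2+\int_s^1\Omega^2$. For $q\ge0$, define
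\begin{gather*}
m(q)=e^{-qv(0)}+q\int_0^1\Omega\, e^{-qv}\dd s,\qquad \mu(q)=\int_0^1\Omega(1-\Omega)e^{-qv}\dd s,\\
\mathcal D(q)=2m(q)\mu(2q)-m(2q)\mu(q).
\end{gather*}

\begin{lem}\label{L:det}
For all $l\ge1$ and $q\ge0$, we have $\mathcal D(q)\ge\frac3{64}e^{-3q}$.
\end{lem}

Let $\psi$ be a function on $\R^d$ whose Fourier transform $\hat\psi$ is smooth, real, even, supported in the unit ball, and equal to $1$ at the origin. Choose $1\le A\le\log(1/r)$ and a symmetric matrix $M$ in $\cM=\{R^{-1}I\le M\le RI\}$. Put $\varphi(x)=A^{\alpha d/2}\psi(A^{\alpha/2}x)$ and $\psi_A(y)=A^{d/2}\psi(A^{1/2}y)$. With $q=\frac12\eta\cdot M\eta$, define
\[
\hat\kappa_1(\eta)=\hat\psi_A(\eta)\frac{2\mu(2q)}{\mathcal D(q)},\qquad
\hat\kappa_2(\eta)=-\hat\psi_A(\eta)\frac{\mu(q)}{\mathcal D(q)},\qquad K_\lambda(x,y)=\varphi(x)\kappa_\lambda(y).
\]
These kernels solve
\begin{equation}\label{E:system}
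\sum_{\lambda=1}^2m(\lambda q)\hat\kappa_\lambda=\hat\psi_A,\qquad \sum_{\lambda=1}^2\lambda\mu(\lambda q)\hat\kappa_\lambda=0 .
\end{equation}
In particular $\int(K_1+K_2)=1$. We apply them to the statistics
\[
S^\lambda_{i,j}=D_{r_j}^{-1}\big((\bar O_{i,\lambda j},V_{i,\lambda j})-z_0\big),\qquad\lambda=1,2 .
\]
The measurement errors add independent Gaussian vectors to the two components of $S^\lambda_{i,j}$. Since $\delta^2/l\le(l\Delta)^3$, their variances satisfy
\[
\varsigma_x^2=\frac{\delta^2}{2l\,r_j^{2\alpha}}\le r_j^{6-2\alpha},\qquad
\varsigma_y^2=\frac{2\delta^2}{l^3\lambda^2j^2\Delta^2r_j^2}\le2 .
\]
Let $K_{\lambda,j}^\sharp$ be the function with Fourier transform $\hat K_\lambda(\eta',\eta)\exp(\frac12\varsigma_x^2|\eta'|^2+\frac12\varsigma_y^2|\eta|^2)$. Averaging over the measurement errors turns $K^\sharp_{\lambda,j}$ into $K_\lambda$. By Lemma \ref{L:det} and the bound $A\le\log(1/r)$,
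\begin{equation}\label{E:seminorm}
\text{each Schwartz seminorm of $K_\lambda$ and of $K^\sharp_{\lambda,j}$ is at most }Ce^{CA}.
\end{equation}

Finally, let $\Gamma$ be the finite set of numbers $i_1\alpha+i_2+i_3(w-\alpha)$ that lie in $(0,k+1)$, where $i_1,i_2,i_3$ are nonnegative integers. Let $j_0=|\Gamma|+1$. Generalized Vandermonde matrices are invertible, so there are $c_1,\dots,c_{j_0}$ with
\begin{equation}\label{E:rich}
\sum_jc_j=1,\qquad\sum_jc_j\,j^{\gamma/2}=0\quad\text{for all }\gamma\in\Gamma .
\end{equation}
With $n'=\lfloor n/2\rfloor$, the estimator is
\[
\hat\pi_{l,A,M}=\sum_{j=1}^{j_0}c_j\sum_{\lambda=1}^2\frac1{n'+1}\sum_{i=0}^{n'}r_j^{-Q}K^\sharp_{\lambda,j}(S_{i,j}^\lambda).
\]

\begin{theo}\label{T:up1}
For $T$ large enough and all $\Delta>0$, $\delta\ge0$,
\[
\cR(T,\Delta,\delta)\le C\big(h_T^{2k}+\tau^k\big).
\]
\end{theo}

\begin{theo}\label{T:up2}
Let $\varepsilon>0$. For $T$ large enough and $T^\varepsilon h_T^2\le\tau\le T^{-\varepsilon}$,
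\[
\cR(T,\Delta,\delta)\le C_\varepsilon\Big(\frac{\tau}{\log T}\Big)^k .
\]
\end{theo}

Both theorems follow from three propositions, which are proved in Section \ref{S:bv}. In them, $T\ge1$, $r\le r_0$ for a small constant $r_0$, and $a_0=a(z_0)$.

\begin{prop}\label{P:bias}
We have $\big|\E\hat\pi_{l,A,M}-\pi(z_0)\big|\le C(r^2/A)^{k/2}+Ce^{CA}r^k\big(r^\beta+|M-a_0|\big)$.
\end{prop}

\begin{prop}\label{P:var}
We have $\Var\hat\pi_{l,A,M}\le Ce^{CA}\,\cV(r)/T$.
\end{prop}

\begin{prop}\label{P:a0}
There is an estimator $\check a$ with values in $\cM$ such that $\E|\check a-a_0|^2\le C(r^{2\beta}+\cV(r)/T)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T:up1}]
Since $\pi(z_0)\le C$, we may assume that $\tau$ is small. Take $l=\lceil(\tau\vee h_T^2)/\Delta\rceil$, $A=1$ and $M=I$. Then $h_T^2\le r^2\le C(\tau+h_T^2)$. The squared bias is at most $Cr^{2k}$, and the variance is at most $C\cV(h_T)/T\le Ch_T^{2k}$.
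\end{proof}

\begin{proof}[Proof of Theorem \ref{T:up2}]
Take $l=\lceil\tau/\Delta\rceil$. Then $r^2\asymp\tau$ and $\cV(r)/T\le CT^{-\varepsilon k}r^{2k}$. Let $\cM_T$ be a $T^{-\varepsilon k/(2d^2)}$-net of $\cM$ with at most $CT^{\varepsilon k/2}$ points, and let $\hat M$ be a point of $\cM_T$ nearest to $\check a$. Write $\mathrm b(M)$ for the bias of $\hat\pi_{l,A,M}$. Then
\begin{align*}
\E(\hat\pi_{l,A,\hat M}-\pi(z_0))^2&\le2\,\E\,\mathrm b(\hat M)^2+2\sum_{M\in\cM_T}\Var\hat\pi_{l,A,M}\\
&\le C(r^2/A)^k+Ce^{CA}r^{2k}T^{-c_\varepsilon}
\end{align*}
for some $c_\varepsilon>0$. It remains to take $A=c'_\varepsilon\log T$ with $c'_\varepsilon$ small enough.
\end{proof}

\begin{rem}
Let $\delta=0$ and $l=1$, so that $V_{i,1}$ is the usual finite difference.
\begin{enumerate}
\item The law of $V_{i,1}$ differs from that of $Y$ at order $\Delta$, as observed in \cite{Gl}. For $b=-x-y$ and $\sigma=I$, their variances have ratio $1-\Delta/3+O(\Delta^2)$. A plain kernel estimator therefore has in general a squared bias of order $\Delta^2$, however smooth $\pi$ is. The weights \eqref{E:rich} remove this limitation.
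\item The error $V_{i,1}-Y_{i\Delta}$ is nearly Gaussian, and after rescaling its Fourier transform is $e^{-qv(0)}=e^{-q/3}$. This is not the multiplier that must be inverted. Once the drift has been eliminated, the multiplier is $m(q)$, which decays like $e^{-q/12}$ up to a polynomial factor.
\end{enumerate}
\end{rem}

\section{Bias and variance of the estimator}\label{S:bv}

Start the diffusion at $z_0+D_rz$, where $z=(x,y)$, and put $\tilde Z_s=D_r^{-1}(Z_{r^2s}-z_0)$ for $0\le s\le3$. For a Brownian motion $W$,
\begin{equation}\label{E:scaled}
\begin{aligned}
\dd\tilde X_s&=r^{w-\alpha}(y_0+r^{3-w}\tilde Y_s)\dd s,\\
\dd\tilde Y_s&=r\,b(z_0+D_r\tilde Z_s)\dd s+\sigma(z_0+D_r\tilde Z_s)\dd W_s .
\end{aligned}
\end{equation}
We say that a random variable is $O(\epsilon)$ if, for each $p$, its $L^p$ norm is at most $C_p\epsilon\la z^{C_p}$. The drift in \eqref{E:scaled} is bounded by $Cr^\beta\la{\tilde Z_s}$. Let $\sigma_0=\sigma(z_0)$. For $r$ small, the Gronwall and Burkholder inequalities give
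\begin{equation}\label{E:frozen}
\sup_{s\le3}|\tilde Z_s-z|\le|z|/4+\zeta,\qquad \tilde Z_s=(x,y+\sigma_0W_s)+O(r^\beta),
\end{equation}
where all moments of $\zeta$ are bounded uniformly in $z$ and $r$.

Every point $S$ at which we evaluate a kernel satisfies $|S-z|\le|z|/2+\zeta$ for such a variable $\zeta$, which may include the measurement errors. Hence $\la z\le C\la S(1+\zeta)$. By \eqref{E:seminorm}, for any of our kernels $K$ and all $N$ and $\gamma$,
\begin{equation}\label{E:decay}
|\partial^\gamma K(S)|\le Ce^{CA}\la z^{-N}(1+\zeta)^N ,
\end{equation}
with $C$ depending on $N$ and $\gamma$. So the product of $\partial^\gamma K(S)$ with an $O(\epsilon)$ term has an expectation whose integral in $z$ is at most $Ce^{CA}\epsilon$.

\subsection{Proof of Proposition \ref{P:bias}}

Fix $\lambda$ and $j$. Write $r$ for $r_j$ and $K=\varphi\kappa$ for $K_\lambda$. After averaging over the measurement errors, the corresponding summand of the estimator has mean
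\[
E_\lambda(r)=\int\pi(z_0+D_rz)\,\E K(S)\dd z,\quad
S=\Big(\frac1{2l}\sum_{p=0}^{2l-1}\tilde X_{\frac{\lambda p}{2l-1}},\int_0^1\tilde Y_{\lambda s}\,\omega(s)\dd s\Big).
\]
Let $P$ be the polynomial attached to $\pi$ at $z_0$ in Definition \ref{D:class}. Let $b^\circ$ and $\sigma^\circ$ be the corresponding polynomials of $b$ and $\sigma$, as functions of the original variable, multiplied by a smooth cut-off equal to $1$ on $\{\|\cdot-z_0\|\le1\}$. Define the remainders by
\begin{gather*}
\pi(z_0+D_rz)=P(D_rz)+r^k\tilde\pi(z),\\
(b-b^\circ)(z_0+D_rz)=r^{k-1}\tilde b(z),\qquad(\sigma-\sigma^\circ)(z_0+D_rz)=r^k\tilde\sigma(z).
\end{gather*}

\begin{lem}\label{L:rem}
We have $|\tilde\pi(z)|\le C\|z\|^k$ for all $z$. If $f=\tilde b$ or $f=\tilde\sigma$, then
\[
|f(z)|\le C\la z^C,\qquad|f(z)-f(z')|\le C(\la z+\la{z'})^C(|z-z'|^\beta+r).
\]
\end{lem}

\underline{First step: the smooth part.} For $\mathbf p\in[0,p_0]^3$, with $p_0$ small, let $Z^\circ$ start at $z$ and solve
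\begin{align*}
\dd X^\circ&=p_3(y_0+p_2^{3-w}Y^\circ)\dd s,\\
\dd Y^\circ&=p_2\,b^\circ\big(z_0+(p_1X^\circ,p_2Y^\circ)\big)\dd s+\sigma^\circ\big(z_0+(p_1X^\circ,p_2Y^\circ)\big)\dd W.
\end{align*}
Define $S^\circ$ from $Z^\circ$ as $S$ is defined from $\tilde Z$. The first bound in \eqref{E:frozen} holds for $Z^\circ$. The coefficients are smooth, so $Z^\circ$ is smooth in $\mathbf p$ and its derivatives are $O(1)$, see \cite{Ku}. By \eqref{E:decay}, the function
\[
\Phi(\mathbf p)=\int P(p_1x,p_2y)\,\E K(S^\circ)\dd z
\]
is smooth, each of its derivatives is bounded by $Ce^{CA}$, and $\Phi(0)=\pi(z_0)\int K$. This function does not depend on $j$.

\underline{Second step: the part linear in the remainders.} From now on $\mathbf p=(r^\alpha,r,r^{w-\alpha})$. As functions of $z$, the coefficients $b^\circ(z_0+D_rz)$ and $\sigma^\circ(z_0+D_rz)$ are Lipschitz with constant $Cr^\beta$. Subtracting the two equations and using Lemma \ref{L:rem} gives first $\tilde Z-Z^\circ=O(r^k)$. Inserting this bound and \eqref{E:frozen} in the same difference gives $\tilde X-X^\circ=O(r^{k+\beta})$ and
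\[
\tilde Y_s-Y_s^\circ=r^k\int_0^s\big[\tilde b(x,y+\sigma_0W_u)\dd u+\tilde\sigma(x,y+\sigma_0W_u)\dd W_u\big]+O(r^{k+\beta}).
\]
Put $\Omega_\lambda(s)=\Omega(s/\lambda)$, $v_\lambda(s)=\lambda v(s/\lambda)$ and $G=\int_0^\lambda\Omega_\lambda\dd W$. Both $S$ and $S^\circ$ equal $(x,y+\sigma_0G)+O(r^\beta)$. Therefore the leading term of $K(S)-K(S^\circ)$ is
\[
r^k\varphi(x)\nabla\kappa(y+\sigma_0G)\cdot\int_0^\lambda\Omega_\lambda(s)\big[\tilde b(x,y+\sigma_0W_s)\dd s+\tilde\sigma(x,y+\sigma_0W_s)\dd W_s\big].
\]
Let $\tilde a=\tilde\sigma\sigma_0^\top+\sigma_0\tilde\sigma^\top$. By Gaussian integration by parts, the expectation of the term containing the stochastic integral is
\[
\frac12r^k\varphi(x)\int_0^\lambda\Omega_\lambda(s)^2\,\E\big[\nabla^2\kappa(y+\sigma_0G):\tilde a(x,y+\sigma_0W_s)\big]\dd s .
\]
We integrate in $y$, change $y$ into $y-\sigma_0W_s$, and use that $G-W_s$ has law $N(0,v_\lambda(s)I)$. Set
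\[
H_0=\kappa*N(0,v_\lambda(0)a_0),\qquad H_i=\int_0^\lambda\Omega_\lambda(s)^i\,\kappa*N(0,v_\lambda(s)a_0)\dd s\quad(i=1,2).
\]
Since $P(D_rz)=\pi(z_0)+O(r^\beta)$, we obtain
\begin{equation}\label{E:lin}
E_\lambda(r)=\Phi(\mathbf p)+r^k\int\varphi\Big\{\tilde\pi H_0+\pi(z_0)\big(\tilde b\cdot\nabla H_1+\tfrac12\tilde a:\nabla^2H_2\big)\Big\}\dd z+\mathrm{err}.
\end{equation}
Here and below, $|\mathrm{err}|\le Ce^{CA}r^{k+\beta}$.

\underline{Third step: elimination of the drift.} By stationarity, $\pi(Lg)=0$ for the Schwartz function $g$ defined by $g(z_0+D_rz)=\varphi(x)H_1(y)$. This reads
\[
\int\Big[\tfrac12\varphi\,a:\nabla^2H_1+r^{w-\alpha}(y_0+r^{3-w}y)\cdot\nabla\varphi\,H_1+r\varphi\,b\cdot\nabla H_1\Big]\pi\dd z=0,
\]
where $a$, $b$ and $\pi$ are evaluated at $z_0+D_rz$. Replacing $(\sigma,b,\pi)$ by $(\sigma^\circ,b^\circ,P)$ turns the left side into a function $\Phi_1(\mathbf p)$. It has the same smoothness as $\Phi$ and does not depend on $j$. Moreover $\Phi_1(0)=0$, because $\int\nabla^2H_1=0$. Collecting the terms of order $r^k$ gives
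\begin{equation}\label{E:stat}
0=\Phi_1(\mathbf p)+r^k\int\varphi\Big\{\tfrac12\tilde\pi\,a_0:\nabla^2H_1+\pi(z_0)\big(\tilde b\cdot\nabla H_1+\tfrac12\tilde a:\nabla^2H_1\big)\Big\}\dd z+\mathrm{err}.
\end{equation}
Subtracting \eqref{E:stat} from \eqref{E:lin} removes $\tilde b$:
\begin{multline}\label{E:nob}
E_\lambda(r)=(\Phi-\Phi_1)(\mathbf p)+r^k\int\varphi\,\tilde\pi\,\big(H_0-\tfrac12a_0:\nabla^2H_1\big)\dd z\\
-\tfrac12\pi(z_0)r^k\int\varphi\,\tilde a:\nabla^2(H_1-H_2)\dd z+\mathrm{err}.
\end{multline}

\underline{Fourth step: elimination of the diffusion coefficient.} Put $q_0=\frac12\eta\cdot a_0\eta$. The Fourier transforms of $H_0-\frac12a_0:\nabla^2H_1$ and of $H_1-H_2$ are $m(\lambda q_0)\hat\kappa_\lambda$ and $\lambda\mu(\lambda q_0)\hat\kappa_\lambda$. If $M=a_0$, then \eqref{E:system} shows that the sums of these two functions over $\lambda$ are $\psi_A$ and $0$. For general $M$, the sums differ from $\psi_A$ and $0$ by functions with Schwartz seminorms at most $Ce^{CA}|M-a_0|$. By Lemma \ref{L:rem} and scaling,
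\[
\int|\tilde\pi\varphi\psi_A|\dd z\le C\int\|z\|^k|\varphi(x)\psi_A(y)|\dd z= C'A^{-k/2}.
\]
We now sum \eqref{E:nob} over $\lambda$ and apply Taylor's formula to $\Phi-\Phi_1$ at $\mathbf p=0$. This gives numbers $e_\gamma$, independent of $j$, such that
\[
\Big|E_1(r_j)+E_2(r_j)-\pi(z_0)-\sum_{\gamma\in\Gamma}e_\gamma r_j^\gamma\Big|\le C r_j^kA^{-k/2}+Ce^{CA}r_j^k\big(r_j^\beta+|M-a_0|\big).
\]
Since $r_j=\sqrt j\,r_1$, the weights \eqref{E:rich} cancel the sum over $\Gamma$. \qed

\subsection{Proof of Proposition \ref{P:var}}

By \eqref{E:decay}, each of the $2j_0$ averages that form the estimator satisfies the assumption of the next lemma, with $\mathsf B=Ce^{CA}$.

\begin{lem}\label{L:var}
Let $t\in[r^2,3r^2]$ be a multiple of $\Delta$. Let $U_0$ be a function of $(Z_s)_{s\le t}$ and of $\xi_0,\dots,\xi_{t/\Delta}$, and let $U_i$ be its shift by $i\Delta$. Assume that
\[
\E[U_0^2\mid Z_0=z_0+D_rz]^{1/2}\le \mathsf B\,r^{-Q}\la z^{-2d-3}.
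\]
Then the average of $U_0,\dots,U_{n'}$ has variance at most $C\mathsf B^2\cV(r)/T$.
\end{lem}

\begin{proof}
We may take $\mathsf B=1$. It suffices to show that $\Delta\sum_{i\ge0}|\Cov(U_0,U_i)|\le C\cV(r)$. Since $\pi$ is bounded, the assumption and \eqref{E:frozen} give
\begin{equation}\label{E:U}
\E U_0^2\le Cr^{-Q},\qquad\E\big[|U_0|\la{D_r^{-1}(Z_t-z_0)}^2\big]\le C .
\end{equation}

$\bullet$ The lags $i\Delta\le2t$ contribute at most $Cr^{2-Q}$. This is at most $C\cV(r)$; for $d=1$ we use $\alpha<w$.

For the other lags, write $i\Delta=t+s$ with $s>t$. Put $F(z')=\E[U_0\mid Z_0=z']$. Then $\Cov(U_0,U_i)=\Cov(U_0,P_sF(Z_t))$, and $|F(z_0+D_rz)|\le r^{-Q}\la z^{-2d-3}$.

$\bullet$ Let $s\ge1$. We have $\|P_1F\|_\infty\le C\|F\|_{L^1}\le C$. By \eqref{E:mix} and \eqref{E:U}, the covariance is at most $Ce^{-s/C}$. These lags contribute at most $C$.

$\bullet$ Let $t<s<1$. In \eqref{E:heat}, bound the Gaussian factor in $y'$ by its maximum, and integrate first in $y'$ and then in $x'$. This gives
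\begin{equation}\label{E:PF}
\|P_sF\|_\infty\le Cs^{-d/2}(r^\alpha\vee s^{3/2})^{-d}.
\end{equation}
The right side decreases in $s$ and $\Delta\le t$, so the sum over these lags is controlled by the integral over $(t,1)$ and the first term. The result is at most $Cr^{-2\alpha/3}$ if $d=1$, at most $Cr^{-2\alpha}\log(1/r)$ if $d=2$, and at most $Cr^{2-d-\alpha d}$ if $d\ge3$. This proves the lemma unless $d=1$ and $y_0\ne0$.

$\bullet$ Let $d=1$ and $y_0\neq0$. As in \cite{DGY}, we use that the particle moves away from $x_0$. By \eqref{E:PF}, the range $s\le r^\alpha$ contributes at most $Cr^{-\alpha/2}$, and the range $s\ge s_0$ contributes a constant, for any fixed $s_0>0$. For $r^\alpha\le s\le s_0$, put $\ell=sr^{-\alpha}\wedge r^{-1}$ and take the starting point $z_0+D_rz$.

If $|z|\le c\ell$, with $c$ and $s_0$ small, then $|\theta_s^x-x_0|\ge|y_0|s/2$. The points with $|x'-x_0|\le|y_0|s/4$ have $p_s\le Cs^{-2}e^{-c/s}\le C$. By the decay of $F$, the other points contribute at most $Cs^{-1/2}r^{-\alpha}\ell^{-2}$ to $|P_sF|$. If $|z|>c\ell$, we use \eqref{E:PF}. In both cases,
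\[
|P_sF(z_0+D_rz)|\le C\la z^2\big(1+s^{-1/2}r^{-\alpha}\ell^{-2}\big).
\]
By \eqref{E:U}, this range contributes at most $C(r^{-\alpha/2}+r^{2-\alpha}+1)\le C\cV(r)$.
\end{proof}

\subsection{Proof of Proposition \ref{P:a0}}

Write $S_i=S^1_{i,1}$, and let $S_i^y$ be its second component. Let $\phi$ be the standard Gaussian density on $\R^{2d}$, and put
\[
U_i=r^{-Q}\phi(S_i),\qquad U_i'=U_i\,(S^y_{i+2l}-S^y_i)(S^y_{i+2l}-S^y_i)^\top .
\]
Replace $\tilde Z_s$ by $(x,y+\sigma_0W_s)$, using \eqref{E:frozen}. Then $S_0-z$ and $S^y_{2l}-S_0^y$ no longer depend on $z$, so $\phi(S_0)$ integrates to $1$ in $z$. The increment becomes a centred Gaussian vector with covariance $\gamma_la_0+2\varsigma_y^2I$, where $\gamma_l=2v(0)+1/(2l-1)\ge1/2$. Therefore
\[
|\E U_0-\pi(z_0)|+\big|\E U_0'-\pi(z_0)(\gamma_la_0+2\varsigma_y^2I)\big|\le Cr^\beta .
\]
By Lemma \ref{L:var}, the averages $\bar U$ and $\bar U'$ over $i\le n'$ have variances at most $C\cV(r)/T$. Let $c$ be the lower bound on $\pi(z_0)$ from Proposition \ref{P:mix}. The projection $\check a$ of $\gamma_l^{-1}\big(\bar U'/(\bar U\vee c)-2\varsigma_y^2I\big)$ on the convex set $\cM$ has the required property. \qed

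\section{Minimax lower bound}\label{S:low}

\subsection{Statement}

\begin{theo}\label{T:low}
Let $R$ be large enough, depending on $d,k_1,k_2,z_0$, and let $\varepsilon>0$. For $T$ large enough and all $\Delta>0$, $\delta\ge0$,
\[
\cR(T,\Delta,\delta)\ge c\,h_T^{2k}+c_\varepsilon\Big(\frac{\tau\wedge T^{-\varepsilon}}{\log T}\Big)^k .
\]
\end{theo}

Together with Theorems \ref{T:up1} and \ref{T:up2}, this proves \eqref{E:main}. Since $\varepsilon$ is arbitrary, it also shows that for fixed $\Delta$ we have $T^\gamma\cR(T,\Delta,\delta)\to\infty$ for every $\gamma>0$. The proof uses only models with $\sigma=I$ whose drift is linear outside a ball, so knowing these facts would not improve the rate.

We prove the two terms separately. Each time we construct two elements of $\Sigma$ for which the laws of the data are at total variation distance at most $1/2$. The risk is then at least a constant times the squared difference of the two values of $\pi(z_0)$, see \cite{Tsy}.

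\subsection{Drifts with a prescribed stationary density}

Let $\sigma=I$ and $b_0(z)=-x-y$. The stationary density $\pi_0$ is proportional to $e^{-|z|^2}$. Let $F$ be smooth and supported in the unit ball around $z_0$. With $e_1$ the first basis vector, put
\begin{equation}\label{E:flux}
f=\partial_{y_1}^2F,\qquad J=\tfrac12\nabla_yf-fb_0-\big(y\cdot\nabla_x\partial_{y_1}F-\partial_{x_1}F\big)e_1 .
\end{equation}
Then $\int f=0$ and $\operatorname{div}_yJ=\frac12\nabla_y\cdot\nabla_yf-y\cdot\nabla_xf-\operatorname{div}_y(fb_0)$. If $\pi_0+f>0$, it follows that $\pi_0+f$ solves the stationary Fokker--Planck equation for the drift
\begin{equation}\label{E:drift}
b=b_0+J/(\pi_0+f).
\end{equation}
So it is the stationary density for this drift. This is a $d$-dimensional version of the construction in \cite{DGY}.

\begin{lem}\label{L:class}
Let $0<h<1$, and suppose that for all multi-indices $\gamma,\gamma'$,
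\[
|\partial_x^\gamma\partial_y^{\gamma'}f|+h\,|\partial_x^\gamma\partial_y^{\gamma'}J|\le C_{\gamma,\gamma'}\,c_0\,h^{k-\alpha|\gamma|-|\gamma'|}.
\]
If $R$ is large and $c_0$ is small, independently of $h$, then the drift \eqref{E:drift} satisfies $(b,I)\in\Sigma$.
\end{lem}

\subsection{Proof of the bound $c\,h_T^{2k}$}

This is the two-point argument of \cite{DGY}, carried out in our class. In dimension two we superpose several scales to obtain the logarithm, which also occurs in the elliptic case \cite{AG1}.

Put $h=h_T$. Let $\mathcal G=\{h^{\alpha/w}\}$ if $d=1$ and $\mathcal G=\{h\}$ if $d\ge3$. If $d=2$, let $\mathcal G$ be the set of the numbers $2^ih$ in $[h,h^{\alpha/w}]$, so that $|\mathcal G|\asymp\log(1/h)$. Let $\chi$ and $\Theta$ be smooth functions on $\R^d$, supported in the unit ball, with $\chi(0)=1$ and $\partial_1^2\Theta=1$ on the ball of radius $1/2$. Set
\[
F(z)=\frac{c_0h^k}{|\mathcal G|}\,\chi\Big(\frac{x-x_0}{h^\alpha}\Big)\sum_{\varrho\in\mathcal G}\varrho^2\,\Theta\Big(\frac{y-y_0}\varrho\Big).
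\]
Then $f(z_0)=c_0h^k$. The contribution of the scale $\varrho$ to $\nabla_yf$ is at most $Cc_0h^k/(|\mathcal G|\varrho)$, and these contributions have disjoint supports. Its contribution to the other terms of $J$ is at most $C(\varrho+\varrho^wh^{-\alpha})$ times this bound. Moreover $\sum_{\varrho\in\mathcal G}(\varrho+\varrho^wh^{-\alpha})\le C$. The same computation for the derivatives shows that Lemma \ref{L:class} applies. The number $\varrho^{d-2}$ is the same for all $\varrho\in\mathcal G$, and we find
\[
\int|J|^2\le Cc_0^2\,h^{2k+\alpha d}\varrho^{d-2}/|\mathcal G|\le Cc_0^2h^{2k}/\cV(h)\le Cc_0^2/T .
\]
By Girsanov's theorem, the Kullback divergence between the two stationary laws of the whole path $(Z_s)_{s\le T}$ is at most $C\int f^2+CT\int|J|^2\le Cc_0^2$. The data are a randomization of this path, so Pinsker's inequality concludes the proof for $c_0$ small. \qed

\subsection{Proof of the second bound}

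\subsubsection{Construction of the prior}

Let $t_*=\tau\wedge T^{-\varepsilon}$. If $t_*\le2\Delta$, put $t=\Delta/\lceil\Delta/t_*\rceil$. Otherwise put $t=\lfloor t_*/\Delta\rfloor\Delta$. In both cases $t_*/2\le t\le t_*$. We give the statistician the exact positions on the grid $t\mathbb N$. In the first case this grid contains the sampling times, and we discard the $O_i$. In the second case we keep them, and
\begin{equation}\label{E:noise}
\delta^2\Delta=(\tau-\Delta)^4\ge t^4/16 .
\end{equation}
We may assume that $t\ge1/T$, since otherwise $t^k\le1/T\le h_T^{2k}$.

Let $\chi$ be a smooth function on $\R^{2d}$, supported in the unit ball around $z_0$, with $\chi(z_0)=1$. For a constant $K_0\ge1$ to be chosen last, put
\[
\eta=\Big(\frac{K_0\log T}t\Big)^{1/2},\qquad F(z)=-c_0\eta^{-k-2}\chi(z)\cos\big(\eta(y_1-y_{0,1})\big).
\]
For $T$ large, $T^{\varepsilon/2}\le\eta\le T$. Lemma \ref{L:class} applies to $F$ and to $-F$, with $h=1/\eta$. Let $\mathbb P_+$ and $\mathbb P_-$ be the corresponding laws, and let $\mathbb P_0$ be the law for the drift $b_0$. The stationary densities are $\pi_0\pm f$, and $f(z_0)\sim c_0\eta^{-k}$. It suffices to show that the total variation distance between the two laws of the data tends to $0$.

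Put $g=f/\pi_0$ and $u=J/\pi_0$. The two drifts are $b_0+u_1$ and $b_0+u_{-1}$, where
\[
u_\zeta=\zeta u/(1+\zeta g).
\]
Let $\kappa=1\wedge\frac12\varepsilon(k-1)$. The function $g$ and each component of $u$ have the form
\begin{equation}\label{E:osc}
A_+(z)e^{\mathrm i\eta y_1}+A_-(z)e^{-\mathrm i\eta y_1},
\end{equation}
where the amplitudes $A_\pm$ are supported in the unit ball around $z_0$. The amplitudes and each of their derivatives are bounded by $C\eta^{1-k}\le CT^{-\kappa}$. Below, \emph{negligible} means $O(T^{-N})$ for every $N$.

\subsubsection{Reduction to one block}

Let $\mathsf t_0$ be the first grid time at which $|X-x_0|>2$. Let $\mathsf t_{i+1}$ be the first grid time after $\mathsf t_i+1$ with the same property. We further reveal the whole path up to $\mathsf t_0$ and the states $Z_{\mathsf t_i}$, and we continue the observation until $\mathsf t_{\lceil T\rceil}\ge T$. The data in the successive blocks $(\mathsf t_i,\mathsf t_{i+1}]$ then form a Markov chain. Let $\mathsf K_\pm(z)$ be the law of a block started at $z$.

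Under $\mathbb P_\pm$, the path is the sum of a stable Ornstein--Uhlenbeck process and a uniformly bounded term. This has two consequences. First, from any starting point, $|X-x_0|>2$ has probability at least $c$ at any given time in $[1,2]$. So the probability that $\mathsf t_0$ or one of the blocks is longer than $T^\kappa$ is negligible. Second, the probability that $\sup_{s\le T^3}|Z_s|>t^{-1/2}$ is negligible.

By Girsanov's theorem, the two laws of the path on $[0,T^\kappa]$ are at distance at most $CT^{-\kappa/2}$. Coupling the blocks one after the other, we see that it suffices to prove
\begin{equation}\label{E:block}
\|\mathsf K_+(z)-\mathsf K_-(z)\|_{TV}=O(T^{-2})\qquad\text{for }|x-x_0|>2,\ |z|\le t^{-1/2}.
\end{equation}

Fix such a starting point, and work under $\mathbb P_0$. For a grid time $s\in[1,T^\kappa]$, let $\cO_s$ consist of the positions at the grid times in $[0,s]$, the retained $O_i$ in $(0,s]$, and $Y_s$. The event that the block has length $s$ is determined by $\cO_s$, and it implies $|X_s-x_0|>2$. There are at most $T^2$ values of $s$. So \eqref{E:block} follows if we show
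\begin{equation}\label{E:goal}
\E_0\Big[1_{\{|X_s-x_0|>2\}}\,\big|\E_0[\cE(1)-\cE(-1)\mid\cO_s]\big|\Big]=O(T^{-4}),
\end{equation}
where $\cE(\zeta)=\exp\big(\int u_\zeta(Z)\cdot\dd B-\frac12\int u_\zeta\cdot u_\zeta(Z)\dd s'\big)$, with both integrals over $[0,s]$.

On the event in \eqref{E:goal}, the path can meet the support of $u$ during $[0,t]\cup[s-t,s]$ only if $|Y|$ reaches $1/t$. This has negligible probability, and the exponentials are bounded in $L^2$. We may therefore restrict both integrals in $\cE(\zeta)$ to $[t,s-t]$. We do so, and then drop the indicator.

\subsubsection{Expansion of the likelihood}

For complex $\zeta$ with $|\zeta|\le cT^{\kappa/2}$, we have $|\zeta g|\le1/2$ and $\int|u_\zeta|^2\dd s'\le C$. On this disc, $\zeta\mapsto\cE(\zeta)$ is a bounded analytic function with values in $L^2(\mathbb P_0)$. Let $\cE_j$ be its Taylor coefficients at $0$, and fix an integer $N_1\ge8/\kappa$. By Cauchy's estimates,
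\[
\Big\|\cE(1)-\cE(-1)-2\sum_{j<N_1,\ j\text{ odd}}\cE_j\Big\|_{L^2}=O(T^{-4}).
\]
Each $\cE_j$ is a fixed linear combination of products of integrals $\int g^pu\cdot\dd B$ and $\int g^p|u|^2\dd s'$. In each product, $g$ and $u$ occur $j$ times in total.

The integrands are bounded and have Lipschitz constants at most $CT$. Also $\|Z_{s'}-Z_{s''}\|_{L^p}\le C_pT|s'-s''|^{1/2}$. So we can replace all the integrals by left Riemann sums of mesh $T^{-N_2}$, with an $L^2$ error $O(T^{-4})$. Here $N_2$ depends on $N_1$ but not on $K_0$. Inserting \eqref{E:osc}, we obtain a linear combination, with bounded coefficients, of at most $CT^{N_3}$ terms, where $N_3=N_1(N_2+1)$. Each term has the form
\[
\Xi=\Pi\cdot\prod_{p=1}^jA_p(Z_{s_p})\exp\big(\mathrm i\,\epsilon_p\eta Y^1_{s_p}\big).
\]
Here $j<N_1$ is odd, $\epsilon_p=\pm1$, $s_p\in[t,s-t]$, and the $A_p$ are amplitudes from \eqref{E:osc}. The factor $\Pi$ is a product of at most $j$ increments of components of $B$, over intervals of length at most $1$. The next lemma, with $N=N_3+4$, gives \eqref{E:goal} and completes the proof of Theorem \ref{T:low}.

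\begin{lem}\label{L:odd}
For every $N$, if $K_0$ is large enough, then $\E_0\big|\E_0[\Xi\mid\cO_s]\big|=O(T^{-N})$, uniformly over all such terms.
\end{lem}

\begin{proof}
We construct a shift of the path that moves all the velocities $Y^1_{s_p}$ by the same amount and leaves the data unchanged.

The function $\big(1-\min_p|s'-s_p|/t\big)_+$ of $s'\in[0,s]$ equals $1$ at each $s_p$ and vanishes at $0$ and $s$. It is supported in at most $3j$ grid intervals. Each of them contains a subinterval of length $t/(j+1)$ with no $s_p$ in its interior. On that subinterval we subtract a triangular function, of height at most $2(j+1)$, chosen to make the integral over the grid interval zero. Call the result $e$, and put $\bar e(s')=\int_0^{s'}e$. Then
\[
e(s_p)=1,\qquad e(0)=e(s)=0,\qquad \bar e=0\text{ at all grid times}.
\]
Moreover $|\dot e|\le C/t$, $|e|\le C$ and $|\bar e|\le Ct$. These three functions vanish outside a set made of at most $3j$ grid intervals. The constants depend only on $N_1$.

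Put $\mathsf h=\dot e+e+\bar e$. For $\Lambda\in\R$, add $\Lambda\int_0^\cdot\mathsf h$ to $B^1$. Since $b_0=-x-y$, this adds $\Lambda(\bar e,e)$ to $(X^1,Y^1)$ and changes no other coordinate. If the $O_i$ have been retained, also add $-\Lambda\bar e(i\Delta)/\delta$ to $\xi_i^1$. This shift leaves $\cO_s$ unchanged. By \eqref{E:noise}, the squared Cameron--Martin norm of its direction satisfies
\[
\varsigma^{-2}:=\int\mathsf h^2+\sum_i\frac{\bar e(i\Delta)^2}{\delta^2}\le\frac Ct+\frac{Ct^3}{\delta^2\Delta}\le\frac Ct ,
\]
where the terms containing $\delta$ are absent if the $O_i$ were discarded.

Decompose the Gaussian family $(B,\xi)$ as $\Lambda$ times this direction plus an orthogonal part, which generates a $\sigma$-field $\mathcal F^\perp$. Then $\Lambda\sim N(0,\varsigma^2)$ is independent of $\mathcal F^\perp$, and $\cO_s$ is $\mathcal F^\perp$-measurable. Given $\mathcal F^\perp$,
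\[
\Xi=e^{\mathrm i\epsilon\eta\Lambda}\,\mathsf A(\Lambda)\,\mathsf P(\Lambda/\varsigma),\qquad\epsilon=\epsilon_1+\dots+\epsilon_j .
\]
The function $\mathsf A$ is smooth, is supported in an interval of length $2$, and has derivatives bounded by constants. The polynomial $\mathsf P$ has degree at most $j$. The sum $\|\mathsf P\|$ of the moduli of its coefficients has bounded expectation, because $|\int_I\mathsf h|\le1/\varsigma$ for intervals $I$ of length at most $1$.

Since $j$ is odd, $|\epsilon|\ge1$. We have $|\E[(\Lambda/\varsigma)^pe^{\mathrm i\vartheta\Lambda}]|\le C_pe^{-\varsigma^2\vartheta^2/4}$ for real $\vartheta$, and $|\hat{\mathsf A}(\vartheta)|\le C_{N'}\la\vartheta^{-N'-1}$ for every $N'$. By Fourier inversion, splitting the integral at $|\vartheta|=\eta/2$,
\[
\big|\E_0[\Xi\mid\mathcal F^\perp]\big|\le C\|\mathsf P\|\int|\hat{\mathsf A}(\vartheta)|\,e^{-\varsigma^2(\vartheta+\epsilon\eta)^2/4}\dd\vartheta\le C_{N'}\|\mathsf P\|\big(e^{-\varsigma^2\eta^2/16}+\eta^{-N'}\big).
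\]
Finally $\varsigma^2\eta^2\ge cK_0\log T$ and $\eta\ge T^{\varepsilon/2}$. Taking $K_0$ and $N'$ large proves the lemma.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{L:det}}

By the symmetry of $\omega$, we have $\Omega(1-s)=1-\Omega(s)$ and $v(1-s)=v(s)$. Since $v'=1-2\Omega$, the function $v$ is nondecreasing in $|s-1/2|$, and $0\le v\le v(0)\le1$. The function $\Omega(1-\Omega)$ is nonincreasing in $|s-1/2|$.

Let $\mathsf m(q)$ be the mean of $\Omega(1-\Omega)$ under the probability on $[0,1]$ proportional to $e^{-qv}$. Its derivative is minus the covariance of $\Omega(1-\Omega)$ and $v$, so $\mathsf m$ is nondecreasing. The function $\mathsf f(q)=e^{-qv(0)}/\mu(q)$ is nonincreasing, because $v\le v(0)$. By symmetry $\int\Omega e^{-qv}=\frac12\int e^{-qv}$, and therefore $m(q)/\mu(q)=\mathsf f(q)+q/(2\mathsf m(q))$. It follows that
\[
\frac{\mathcal D(q)}{2\mu(q)\mu(2q)}=\mathsf f(q)-\frac{\mathsf f(2q)}2+\frac q2\Big(\frac1{\mathsf m(q)}-\frac1{\mathsf m(2q)}\Big)\ge\frac{\mathsf f(q)}2 .
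\]
Thus $\mathcal D(q)\ge\mu(2q)e^{-q}$. Since $\omega\le2$, we have $\Omega(1-\Omega)\ge3/16$ for $|s-1/2|\le1/8$. Hence $\mu(2q)\ge\frac3{64}e^{-2q}$. \qed

\subsection{Proof of Lemma \ref{L:rem}}

If $r\|z\|\le1$, the bounds on $|\tilde\pi(z)|$ and $|f(z)|$ follow from Definition \ref{D:class}. Suppose that $r\|z\|>1$. Since $\pi$ is bounded and $P$ has weighted degree less than $k$, we have $|\pi(z_0+D_rz)-P(D_rz)|\le C(r\|z\|)^k$. Every negative power of $r$ is bounded by a power of $\|z\|$, so the growth conditions on $b$ and $\sigma$ give $|f(z)|\le C\la z^C$. The last inequality also follows in this case, because $1\le r\|z\|$.

It remains to compare $f(z+\zeta)$ with $f(z)$ when $r\|z\|\le1$ and $\|\zeta\|\le1$. The functions $b^\circ$ and $\sigma^\circ$ are smooth. So Definition \ref{D:class} at the point $z_0+D_rz$ provides a polynomial $\Pi_z$ of bounded degree with $|f(z+\zeta)-\Pi_z(\zeta)|\le C\|\zeta\|^{k-1}$. This polynomial is bounded by $C\la z^C$ on $\{\|\zeta\|\le1\}$. By the equivalence of norms on a finite-dimensional space, so is its gradient. Hence $|f(z+\zeta)-f(z)|\le C\la z^C(|\zeta|+\|\zeta\|^{k-1})\le C\la z^C|\zeta|^\beta$. \qed

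\subsection{Proof of Lemma \ref{L:class}}

Suppose that $|\partial_x^\gamma\partial_y^{\gamma'}G|\le C_{\gamma,\gamma'}h^{s-\alpha|\gamma|-|\gamma'|}$ for all $\gamma,\gamma'$. We claim that $G\in\Lambda^s(C)$. At any point, let $P$ consist of the Taylor terms of weighted degree less than $s$. Its coefficients are bounded. A Taylor term of weighted degree $p$ is at most $Ch^{s-p}\|\zeta\|^p$. If $\|\zeta\|\le h$, we expand to a high order; all the terms outside $P$, and the remainder, have $p\ge s$ and are at most $C\|\zeta\|^s$. If $\|\zeta\|>h$, then $G$ and all the terms of $P$ are at most $C\|\zeta\|^s$. This proves the claim.

For $c_0$ small, $\pi_0+f\ge\pi_0/2$. The claim applies to $f$ with $s=k$ and, by the Leibniz rule, to $J/(\pi_0+f)$ with $s=k-1$, both with constants proportional to $c_0$. Assumption \HReg{} is clear. For $\Psi=1+|x|^2+x\cdot y+|y|^2$ we have
\[
L\Psi=-\Psi+1+d+(b-b_0)\cdot(x+2y)\le-\Psi+C,
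\]
which gives \HErg. \qed

\end{document}
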